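# Unconditional duality for matrix orthogonal polynomials on the nonnegative integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eijsvoogel, Morey and Román construct duals of matrix orthogonal polynomials on $\mathbb N_0$ under three side conditions, and obtain dual orthogonality and dual norms under two more. We remove all five. We also prove that the duals are complete and that both the weight and the dual weight decay exponentially. The main step is a general theorem: a difference equation of any order with nonsingular leading coefficient forces the matrix moment problem to be determinate.

## 1. Known and new results

### Setting

Let $\mu$ be a positive $N\times N$ matrix measure on $\mathbb R$ with finite moments. Let $\mathcal P=\mathbb C^{1\times N}[x]$, and assume that $\langle p,r\rangle=\int p\,d\mu\,r^*$ is positive definite on $\mathcal P$. Write $P_n$ for the monic orthogonal polynomials, $H_n$ for their square norms, and
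$$\hat P_n=H_n^{-1/2}P_n,\qquad U(n)=\hat P_n(0)^*\hat P_n(0).$$
A *weight on $\mathbb N_0$* is such a measure $\sum_{x\ge0}W(x)\delta_x$ with every $W(x)$ positive definite. We put $W(x)=0$ for $x<0$.

A difference operator has the form
$$(Dp)(x)=\sum_{j=-m}^m p(x+j)F_j(x),\tag{1}$$
with rational matrix coefficients, and acts on matrices row by row. It is an *eigenoperator* if $DP_n=\Lambda_nP_n$ for all $n$, with constant matrices $\Lambda_n$. It is *nondegenerate* if $m\ge1$ and $\det F_m\not\equiv0$. No symmetry is assumed.

Put $\mathcal L_n=\{vP_n:v\in\mathbb C^{1\times N}\}$. The *Fourier algebra* $\mathcal F$ consists of the difference operators that are *banded*: for some $b$, they map every $\mathcal L_n$ into $\bigoplus_{|i|\le b}\mathcal L_{n+i}$.

**Definition.** A *dual family* consists of matrices $\rho(n)$, invertible matrices $\Upsilon(x)$ with $\Upsilon(0)=I$, and matrix polynomials $Q_x(t)=\sum_kt^kA_{x,k}$ satisfying a recurrence
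$$tQ_x=Q_{x+1}+Q_xY_x+Q_{x-1}Z_x,\qquad Q_0=I,\quad Q_{-1}=Z_0=0,$$
such that
$$P_n(x)=P_n(0)\,Q_x(\rho(n))\,\Upsilon(x)\qquad(n,x\in\mathbb N_0).\tag{2}$$
Here $Q_x(\rho)=\sum_k\rho^kA_{x,k}$. This is the normalized definition of [EMR], without its rationality and Vandermonde requirements.

### Best previous results

For $N=1$, Leonard [L] classified the orthogonal polynomials with orthogonal duals. On $\mathbb N_0$ one gets the Charlier and Meixner families.

For general $N$, the main theorem of [EMR] (Theorem 3.9) matches dual families with eigenoperators that have $m=1$, have $F_1$ invertible on $\mathbb N_0$, and satisfy:

- **(H1)** $P_n(0)^{-1}P_n(-1)F_{-1}(0)$ is independent of $n$.
- **(H2)** Suitable block Vandermonde matrices in $\rho(n)=P_n(0)^{-1}\Lambda_nP_n(0)$ are invertible.
- **(H3)** $\rho$ is rational in $n$.

Dual orthogonality (Theorem 3.14) and the dual norms (Theorem 3.16) successively require:

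- **(H4)** Decay conditions on $U(n)$ and on a Christoffel–Darboux boundary term.
- **(H5)** Density of the polynomials in $L^2(W)$.

Their transfer of Fourier algebras to the dual side (Theorem 3.22) assumes a stronger form of (H2). It is confined to a subalgebra $\hat{\mathcal F}\subset\mathcal F$ defined by boundary conditions.

The other work I know on this discrete problem, including [ADR] and the later [BP], gives sufficient conditions and explicit families. I know of no result removing these hypotheses for general weights. This account is from memory, as I could not search the literature.

### New results

**Theorem 1.** *Let $W$ be any weight on $\mathbb N_0$.*

**(a)** *Every $P_n(0)$ is invertible. Dual families are in bijection with the eigenoperators that have $m=1$ and $F_1$ invertible on $\mathbb N_0$, through*
$$\begin{gathered}\rho(n)=P_n(0)^{-1}\Lambda_nP_n(0),\qquad \Upsilon(x+1)=\Upsilon(x)F_1(x)^{-1},\\ Y_x=\Upsilon(x)F_0(x)\Upsilon(x)^{-1},\qquad Z_{x+1}=\Upsilon(x)F_{-1}(x+1)\Upsilon(x+1)^{-1}.\end{gathered}\tag{3}$$
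*Every such operator has $F_{-1}(0)=0$.*

**(b)** *Every dual family satisfies*
$$\sum_{n\ge0}Q_x(\rho(n))^*U(n)Q_y(\rho(n))=\delta_{xy}\big(\Upsilon(x)W(x)\Upsilon(x)^*\big)^{-1}.$$
*The polynomials are dense in $L^2(W)$, and the columns of the $Q_x(\rho(\cdot))$ span a dense subspace of $\ell^2(U)$.*

**(c)** *For every dual family, all the block matrices $(\rho(\nu+i)^k)_{i,k=0}^r$, with $\nu,r\in\mathbb N_0$, are invertible.*

**(d)** *If a dual family exists, then $U(n)$ decays exponentially and*
$$\log\|W(x)\|=-\alpha x\log x-\beta x+o(x),$$
*where $\alpha\ge0$ is rational, and $\beta>0$ if $\alpha=0$.*

**(e)** *A dual family exists if and only if there are matrix polynomials $F_{-1},F_0,F_1$ such that $F_1$ is invertible on $\mathbb N_0$, $\deg\sum_jj^kF_j\le k$ for $k=0,1,2$, and, for $x\in\mathbb N_0$,*
$$F_{-1}(0)=0,\quad F_0(x)W(x)=W(x)F_0(x)^*,\quad F_1(x)W(x)=W(x+1)F_{-1}(x+1)^*.$$

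Thus (H1), (H2) and (H5) are automatic, and (H3) and (H4) are unnecessary. Section 7 shows that (H3) can fail, so the theorem covers strictly more weights. Theorem 1 rests on two results valid in every order.

**Theorem 2.** *If a matrix measure $\mu$ on $\mathbb R$ has a nondegenerate eigenoperator, then for every $k\in\mathbb N_0$ the measure $\mu_k=(1+x^2)^{2k}\mu$ is determinate and $\mathcal P$ is dense in $L^2(\mu_k)$.*

**Theorem 3.** *Let $W$ be a weight on $\mathbb N_0$ with a nondegenerate eigenoperator.*

**(i)** *A difference operator $T$ with coefficients $G_j$ lies in $\mathcal F$ if and only if the $G_j$ are polynomials and there are polynomials $\tilde G_j$ with*
$$G_j(x)W(x)=W(x+j)\tilde G_{-j}(x+j)^*\qquad(x,j\in\mathbb Z).\tag{4}$$
*The $\tilde G_j$ are then the coefficients of the adjoint of $T$. In particular $G_j(x)=0$ when $x\ge0>x+j$, that is, $\hat{\mathcal F}=\mathcal F$.*

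**(ii)** *There are $C$ and $q<1$ with $\|W(x)\|\le Cq^x$ and $\|U(n)\|\le Cq^n$.*

It is standard that exponential tails give density, and that density gives dual orthogonality. What is new is that the difference equation forces both.

## 2. Adjoints and domination

In Sections 2–4, $\mu$ is as in Theorem 2. Let $X$ be multiplication by $x$, and put $\|p\|_k=\|(1+X^2)^kp\|$.

For an operator (1), expanding $j^k=((x+j)-x)^k$ gives
$$\sum_jj^kF_j(x)=\sum_{i=0}^k\binom ki(-x)^{k-i}\,D(x^iI)(x).\tag{5}$$
Inverting a scalar Vandermonde matrix shows that an operator preserving $\mathcal P$ has polynomial coefficients, and that one annihilating $\mathcal P$ has zero coefficients.

Write $T_j$ for the part of a difference operator $T$ with shift $j$. The next lemma uses the ad-condition idea of [DG]. It is the discrete analogue of results in [GT] and [CY].

**Lemma 1.** *If $T\in\mathcal F$, then $T_j\in\mathcal F$, $T$ has an adjoint $T^\dagger\in\mathcal F$ on $\mathcal P$, and $(T_j)^\dagger=(T^\dagger)_{-j}$.*

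*Proof.* We have $[T_j,X]=jT_j$. So $T_j$ is obtained from $T$ by applying a polynomial in the map $[\,\cdot\,,X]$. Since $X$ is banded, so is $T_j$.

Taking adjoints block by block gives a banded adjoint $S$ of $T_j$, and $SX=(X-j)S$. Hence $S(fv)=f(x-j)Sv$ for scalar polynomials $f$ and constant rows $v$. So $S$ is a difference operator with the single shift $-j$. ∎

**Lemma 2.** *For $T\in\mathcal F$ and $k\in\mathbb N_0$, there are $C,k'$ with $\|Tp\|_k\le C\|p\|_{k'}$ for all $p\in\mathcal P$.*

*Proof.* Replacing $T$ by $(1+X^2)^kT$ and using Lemma 1, we may assume that $k=0$ and that $T$ has a single shift. Then $S=T^\dagger T$ is symmetric and is multiplication by a matrix polynomial. By Cayley–Hamilton,
$$S^N=\sum_{i=1}^Nc_i(X)S^{N-i}$$
with scalar polynomials $c_i$. Choose $C$ and $d\in\mathbb N$ with $|c_i(x)|\le C(1+x^2)^{di}$ on $\mathbb R$, and let $R=(1+X^2)^d$.

For $p\ne0$, put $a_i=\|S^iR^{N-i}p\|$. Since $S$ and $R$ are commuting symmetric operators, Cauchy–Schwarz gives $a_i^2\le a_{i-1}a_{i+1}$ for $0<i<N$. The displayed identity gives $a_N\le C\sum_{i<N}a_i$.

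Let $\kappa=\max(1,NC)$. If $a_1>\kappa a_0$, log-convexity gives $a_{i+1}>\kappa a_i$ for all $i<N$, contradicting the bound on $a_N$. Hence $\|Sp\|\le a_1\le\kappa\|R^Np\|$, and
$$\|Tp\|^2=\langle Sp,p\rangle\le\kappa\|R^Np\|^2.\qquad∎$$

**Reduction to a symmetric operator.** Let $D$ be a nondegenerate eigenoperator. Then $D^\dagger$ also preserves each $\mathcal L_n$. For $|\zeta|=1$, the symmetric eigenoperator $\zeta D+\bar\zeta D^\dagger$ has top coefficient $\bar\zeta(\zeta^2F_m+\tilde F_m)$, where $\tilde F_m$ is that of $D^\dagger$. At any point where $F_m$ is invertible, this is invertible for all but finitely many $\zeta$.

We may therefore assume $D=D^\dagger$ in Sections 3–5. Since $D_m$ is injective, so is $D_m^\dagger D_m$. This operator is multiplication by $F_m(x-m)F_{-m}(x)$, so $\det F_{-m}\not\equiv0$ as well.

Fix a coset $\Gamma=z_0+\mathbb Z$ on which both $F_{\pm m}$ are invertible. A solution of $Df=tf$ on $\Gamma$ is freely and uniquely determined by $2m$ consecutive values. Consequently:

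**(S)** There are functions $f_1,\dots,f_{2mN}:\Gamma\to\mathbb C[t]^{1\times N}$ that form a basis of the solutions of $Df=tf$ for every $t\in\mathbb C$. In particular, every eigenspace of $D$ in $\mathcal P$ is finite dimensional.

## 3. Two growth estimates

Let $\mathbb K$ be the field of convergent Puiseux series in $1/n$, viewed as germs of analytic functions as $n\to+\infty$. It is algebraically closed and invariant under $n\mapsto n+1$. A nonzero element is asymptotic to $cn^\gamma$ with $c\neq0$, and we call $\gamma$ its degree. For $\pi\in\mathbb K[t]$, write $\pi_n\in\mathbb C[t]$ for its value at a large $n$.

For fixed $s$, the coefficient of $x^{n-s}$ in $D(x^nI)$ is a polynomial in $n$, by the binomial theorem. In particular $\Lambda_n$ is a polynomial in $n$. Let $\Sigma\subset\mathbb K$ be its set of eigenvalues, and put $\Sigma_k=\{\lambda(\cdot+k):\lambda\in\Sigma\}$. For fixed $k$ and large $n$, the values at $n$ of the elements of $\Sigma_k$ form the spectrum of the self-adjoint operator $D|_{\mathcal L_{n+k}}$.

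By (S), no element of $\Sigma$ is constant. A periodic element of $\mathbb K$ is constant, so for $\lambda,\theta\in\Sigma$ there is at most one $k$ with $\lambda(\cdot+k)=\theta$. Hence there is $\ell$ with
$$\Sigma_k\cap\Sigma=\emptyset\qquad(|k|>\ell).\tag{6}$$

**Lemma 3.** *There are $C,a\ge0$ with $\|Xp\|\le C(n+1)^a\|p\|$ for all $n$ and all $p\in\mathcal L_n$.*

*Proof.* We bound the norm by a trace that can be computed without knowing the inner product.

Let $\mathcal E_n=\bigoplus_{|k|\le\ell+2}\mathcal L_{n+k}$. Choose $\pi\in\mathbb K[t]$ equal to $1$ on $\Sigma$ and to $0$ on the rest of $\bigcup_{|k|\le\ell+2}\Sigma_k$. For large $n$, $\Pi=\pi_n(D)|_{\mathcal E_n}$ is an orthogonal projection. By (6), its range $\mathcal Z_n$ satisfies
$$\mathcal L_n\subset\mathcal Z_n\subset\bigoplus_{|k|\le\ell}\mathcal L_{n+k}.$$
Thus $X^2\mathcal Z_n\subset\mathcal E_n$. Summing over an orthonormal basis of $\mathcal Z_n$,
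$$\|X|_{\mathcal L_n}\|^2\le\sum_e\|Xe\|^2=\operatorname{tr}(\Pi X^2\Pi).$$

As coordinates $[p]$ on $\mathcal E_n$, use the coefficients of $x^{n-\ell-2},\dots,x^{n+\ell+2}$. Since $D$ does not raise degrees, it acts in these coordinates by a matrix $\mathbf D(n)$ of fixed size with entries polynomial in $n$. Let $\mathbf X$ be the constant matrix that shifts the coordinates up by one degree.

For $p\in\mathcal Z_n$, the vector $[X^2p]-\mathbf X^2[p]$ is supported in the two lowest degrees. It therefore represents an element of $\mathcal L_{n-\ell-2}\oplus\mathcal L_{n-\ell-1}$, which $\Pi$ annihilates. So
$$\operatorname{tr}(\Pi X^2\Pi)=\operatorname{tr}\big(\pi_n(\mathbf D(n))\,\mathbf X^2\,\pi_n(\mathbf D(n))\big).$$
The right side belongs to $\mathbb K$, so it grows at most polynomially. ∎

**Lemma 4.** *Every element of $\Sigma$ has positive degree. Hence there is $\varepsilon>0$ with $\|Dp\|\ge n^\varepsilon\|p\|$ for all large $n$ and all $p\in\mathcal L_n$.*

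*Proof.* Suppose that $\Sigma$ has bounded elements.

*Step 1: a relation between $D$ and $X$.* Any $\theta\in\Sigma_{-1}\cup\Sigma_0\cup\Sigma_1$ and $\lambda\in\Sigma$ are algebraic over $\mathbb C(n)$. So some nonzero polynomial in $\mathbb C[s,t]$ vanishes at $(\theta,\lambda)$. Let $\chi$ be the product of these finitely many polynomials.

If $n$ is large and $p\in\mathcal L_n$ satisfies $Dp=cp$, the three-term recurrence gives $\chi(D,c)Xp=0$. After multiplying $\chi$ by finitely many factors $t-c$, this holds for all $n$. Writing $\chi=\sum\chi_{ij}s^it^j\neq0$, we obtain
$$\sum\chi_{ij}D^iXD^j=0\tag{7}$$
on $\mathcal P$. By (5), all coefficients of this difference operator vanish. So (7) also holds on functions $\Gamma\to\mathbb K^{1\times N}$.

*Step 2: discarding unbounded roots.* Let $\lambda\in\Sigma$ be bounded. It is nonconstant, hence transcendental over $\mathbb C$, so $\chi(s,\lambda)\ne0$. Up to a nonzero factor in $\mathbb K$, write
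$$\chi(s,\lambda)=u(s)b(s),\qquad u(s)=\prod_i(1-s/\theta_i),$$
where $b$ is monic with bounded roots and every $\theta_i$ has positive degree. The coefficients of $1-u$ have degree at most $-\gamma$, for some $\gamma>0$.

Let $f$ be one of the functions in (S), evaluated at $t=\lambda$, and put $g=b(D)Xf$. All entries of all values of $g$ have degree at most $0$. By (7), $g=(1-u(D))g$. Iterating, these entries have degree at most $-k\gamma$ for every $k$. So $g=0$.

Each entry of each $g(x)$ is a complex polynomial in $\lambda$ and the coefficients of $b$. These finitely many germs are analytic on one common half-line, so by the identity theorem all the $g(x)$ vanish on that half-line. By (S), for all large $n$,
$$p\in\mathcal L_n,\quad Dp=\lambda(n)p\quad\Longrightarrow\quad b_n(D)Xp=0.$$
Write $p=vP_n$ and take the coefficient of $x^{n+1}$. This gives
$$v\Lambda_n=\lambda(n)v\quad\Longrightarrow\quad v\,b_n(\Lambda_{n+1})=0.\tag{8}$$

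*Step 3: the contradiction.* Let $\mathcal B_n$ be the sum of the left eigenspaces of $\Lambda_n$ belonging to the bounded elements of $\Sigma$. The matrix $\Lambda_{n+1}$ is diagonalizable. The roots of $b_n$ stay bounded, while the unbounded elements of $\Sigma$ tend to infinity in modulus. So (8), applied to each bounded $\lambda$, gives $\mathcal B_n\subset\mathcal B_{n+1}$ for large $n$.

Thus $\mathcal B_n$ is eventually a fixed space $\mathcal B\ne0$. The coefficients of the characteristic polynomial of $\Lambda_n|_{\mathcal B}$ are bounded polynomials in $n$, hence constants. One eigenvalue therefore occurs in $\mathcal L_n$ for all large $n$, contradicting (S). ∎

## 4. Proof of Theorem 2

Let $\mathcal H_k$ be the closure of $\mathcal P$ in $L^2(\mu_k)$. For $z\notin\operatorname{supp}\mu$, put
$$V_k(z)=\{v\in\mathbb C^{N\times1}:\ p\mapsto p(z)v\text{ is bounded for }\|\cdot\|_k\}.$$
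The functionals $p\mapsto p(z)v$ are exactly those that vanish on $(X-z)\mathcal P$. So $\dim V_k(z)$ is the defect number at $z$ of the symmetric operator $X$ in $\mathcal H_k$.

Defect numbers are locally constant where $X-z$ is bounded below [S, Chapter 2]. This includes $\mathbb C\setminus\operatorname{supp}\mu$, which has at most two components. Also $V_k(z)\subset V_{k+1}(z)\subset\mathbb C^N$. Hence there is **one** $k_0$ such that
$$V_k(z)\subset V_{k_0}(z)\qquad\text{for all $k$ and all } z\notin\operatorname{supp}\mu.\tag{9}$$
(Considering all the $\mu_k$ together is in the spirit of [BD].)

Fix a nonreal $z$ and $v\in V_{k_0}(z)$, and let $\varphi(p)=p(z)v$. For $s\in\mathbb N$,
$$\varphi(D^sp)=\sum_j\varphi\big((D^s)_jp\big).$$
Each summand has the form $p(z+j)v_j$. By Lemmas 1 and 2, it is bounded for some $\|\cdot\|_k$. By (9), it is bounded for $\|\cdot\|_{k_0}$. Thus
$$|\varphi(D^sp)|\le C_s\|p\|_{k_0},$$
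with $k_0$ independent of $s$.

Lemma 3 and the three-term recurrence give $\|p\|_{k_0}\le Cn^{2ak_0}\|p\|$ on $\mathcal L_n$ for $n\geq1$. With Lemma 4, for large $n$ and $p\in\mathcal L_n$,
$$|\varphi(p)|\le C_s\|D^{-s}p\|_{k_0}\le C_s'\,n^{2ak_0-\varepsilon s}\|p\|.$$
So $u_n=\hat P_n(z)v$ decays faster than every power of $n$.

Write $x\hat P_n=A_n\hat P_{n+1}+B_n\hat P_n+A_{n-1}^*\hat P_{n-1}$, with $B_n=B_n^*$. Then
$$\operatorname{Im}z\sum_{i\le n}|u_i|^2=\operatorname{Im}(u_n^*A_nu_{n+1}).$$
By Lemma 3, $\|A_n\|$ grows at most polynomially, so the right side tends to $0$. Hence $u_0=0$ and $v=0$. By local constancy of defect numbers,
$$V_k(z)=0\qquad\text{for all $k$ and all } z\notin\operatorname{supp}\mu.\tag{10}$$

Therefore the closure $\bar X$ is self-adjoint in $\mathcal H_k$. Its resolvents are restrictions of the resolvents of multiplication by $x$ in $L^2(\mu_k)$. So its spectral projections are multiplication by indicator functions. Since $\mathcal H_k$ contains the constants, it contains all simple functions, and $\mathcal H_k=L^2(\mu_k)$.

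Finally, $u\,\mu_k(B)\,w^*=\langle 1_B(\bar X)u,w\rangle_{\mathcal H_k}$ for constant rows $u,w$ and Borel sets $B$. The right side depends only on the moments, and the same formula holds for any measure with these moments. So $\mu_k$ is determinate. ∎

## 5. Proof of Theorem 3

### Part (i)

Let $T\in\mathcal F$, and let $\tilde G_j$ be the coefficients of $T^\dagger$. For $x\in\mathbb N_0$, evaluation at $x$ is bounded on $L^2(W)$. By Lemma 2, the map
$$p\mapsto(T_jp)(x)=p(x+j)G_j(x)$$
is bounded for some $\|\cdot\|_k$. If $x+j<0$, then (10) forces $G_j(x)=0$. The same applies to $T^\dagger$. This proves (4) whenever $x<0$ or $x+j<0$.

Choose $k$ so that $T_j$ and $T_j^\dagger$ extend to bounded maps $L^2(\mu_k)\to L^2(W)$, using Lemma 2 and Theorem 2. Norm convergence implies pointwise convergence on $\mathbb N_0$, so the extensions are given by the same formulas. Apply $\langle T_jf,g\rangle=\langle f,T_j^\dagger g\rangle$ to $f$ supported at $x+j$ and $g$ supported at $x$. This gives the remaining cases of (4).

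Conversely, (4) and a shift of the summation index show that the $\tilde G_j$ define an adjoint of $T$. Both operators raise degrees by a bounded amount, so $T$ is banded. This direction is already in [EMR, §2.3]. ∎

### Asymptotics of difference systems

We use two classical theorems.

**Formal classification** (Turrittin, Praagman; see [PS, Chapter 6]). For every invertible matrix $S(y)$ of formal Puiseux series in $1/y$, there is another such matrix $\hat J$ with
$$S(y)\hat J(y)=\hat J(y+1)(1+1/y)^KE(y),\qquad E(y)=\operatorname{diag}\big(e^{\phi_i(y+1)-\phi_i(y)}\big).\tag{11}$$
Here $K$ is a constant matrix commuting with $E$, and for some $d\in\mathbb N$,
$$\phi_i(y)=\alpha_iy\log y+\sum_{k=1}^dc_{ik}y^{k/d},\qquad\alpha_i\in\mathbb Q,\quad c_{ik}\in\mathbb C.$$

**Discrete Levinson theorem** [BL]. Let $E(y)=\operatorname{diag}(e_i(y))$ be invertible. Suppose that each $|e_i|-|e_j|$ is eventually $\ge0$ or eventually $\le0$, and that $\sum_y\|E(y)^{-1}\|\,\|R(y)\|<\infty$. Then $\Psi(y+1)=(E(y)+R(y))\Psi(y)$ has, for large $y$, a solution $(I+o(1))E(y-1)\cdots E(y_0)$.

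Suppose $S$ is convergent and satisfies (11). Then every fundamental matrix of $\Psi(y+1)=S(y)\Psi(y)$ satisfies
$$\log\|\Psi(y)\|=\max_i\operatorname{Re}\phi_i(y)+O(\log y).\tag{12}$$
To see this, let $J$ be a long truncation of $\hat J$ and substitute $\Psi=J\,y^K\Psi_1$. The new system has matrix $E+O(y^{-M})$, with $M$ as large as we wish. The matrices $E^{-1}$ and $(Jy^K)^{\pm1}$ are polynomially bounded. Each $\log|e_i/e_j|$ is a multiple of $\log y$ plus a real convergent Puiseux series, so it eventually has one sign. Levinson's theorem now gives (12).

**Lemma 5.** *Let $w(y)$ be positive definite matrices decaying faster than every power of the integer $y\to\infty$. Suppose that $F(y)w(y)=w(y+1)G(y)^*$, where $F,G$ are matrix polynomials with determinants not identically zero. Then*
$$\log\|w(y)\|=-\alpha y\log y-\beta y+o(y),$$
*where $\alpha\ge0$ is rational, and $\beta>0$ if $\alpha=0$.*

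*Proof.* The task is to exclude tails such as $e^{-\sqrt y}$.

Put $\Theta=GF$. For large $y$, $\Theta w=G\,w(y+1)\,G^*$ is positive definite. So $w^{-1/2}\Theta w^{1/2}$ is positive definite, and $\Theta(y)$ is diagonalizable. Let $t_i\in\mathbb K$ be the distinct eigenvalues of $\Theta$. The product $\prod(\Theta-t_i)$ vanishes at all large integers, hence vanishes over $\mathbb K$. By interpolation there is $h\in\mathbb K[t]$ with $h(\Theta)^2=\Theta$. Put $S=G^{-1}h(\Theta)$.

Let $\sigma$ be the automorphism $y^\gamma\mapsto e^{2\pi \mathrm i\gamma}y^\gamma$ of Puiseux series. It preserves convergence, fixes rational functions, and commutes with the shift. Hence
$$S_l:=\sigma^l(S)=G^{-1}h_l(\Theta),\qquad h_l=\sigma^l(h),\qquad h_l(\Theta)^2=\Theta.$$
At a large integer $y$, the matrix $w^{-1/2}h_l(\Theta)w^{1/2}$ is a polynomial in a positive definite matrix and is a square root of it. It is therefore Hermitian. It follows that $h_l(\Theta)\,w\,h_l(\Theta)^*=\Theta w$, and so
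$$S_l(y)w(y)S_l(y)^*=w(y+1).$$
Thus every system $S_l$ has a fundamental matrix $\Psi_l$ with $\Psi_l\Psi_l^*=w$.

Take (11) for $S$. Applying $\sigma^l$ gives (11) for $S_l$, with
$$\phi_i^{(l)}=\alpha_iy\log y+2\pi \mathrm i\,l\alpha_iy+\sum_{k=1}^de^{2\pi \mathrm ilk/d}c_{ik}y^{k/d}.$$
By (12) and the rapid decay of $w$, we have $\operatorname{Re}\phi_i^{(l)}\to-\infty$ for all $i$ and $l$. Averaging over $l=0,\dots,d-1$ removes the fractional powers:
$$\alpha_iy\log y+(\operatorname{Re}c_{id})\,y\to-\infty.$$
So for each $i$, either $\alpha_i<0$, or $\alpha_i=0$ and $\operatorname{Re}c_{id}<0$. Now (12) for $l=0$, together with $\|w\|=\|\Psi_0\|^2$, finishes the proof. ∎

### Part (ii)

For the symmetric operator $D$, part (i) gives
$$F_m(x)W(x)=W(x+m)F_{-m}(x+m)^*.$$
Since $W$ has finite moments, Lemma 5 applies to $w(y)=W(my+r)$ for each $0\le r<m$. Hence $W(x)\le Cq^xI$ for some $0<q<1$.

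To bound $U$, use the Meixner polynomials $M_k=M_k(\cdot\,;1,q)$ [KLS, §9.10]. They satisfy $M_k(0)=1$ and
$$\sum_{x\ge0}q^xM_k(x)M_l(x)=\delta_{kl}\,\frac{q^{-k}}{1-q}.$$
In $\ell^2(q^x)$, the squared distance from the indicator $1_{\{0\}}$ to the polynomials of degree less than $n$ is therefore $1-\sum_{k<n}(1-q)q^k=q^n$. Let $r_n$ attain it.

For a constant row $v$, the function $(1_{\{0\}}-r_n)v$ has Fourier coefficient $vW(0)\hat P_n(0)^*$ with respect to $\hat P_n$. Bessel's inequality in $L^2(W)$ gives
$$vW(0)U(n)W(0)v^*\le Cq^n|v|^2.$$
Since $W(0)$ is invertible, $\|U(n)\|=O(q^n)$. ∎

## 6. Proof of Theorem 1

We first show, by Christoffel's classical positivity argument, that
$$\big(P_{\nu+i}(j)\big)_{i,j=0}^r\quad\text{is invertible for all }\nu,r\in\mathbb N_0.\tag{13}$$
Suppose $p=\sum_{i=0}^rv_iP_{\nu+i}$ vanishes at $0,\dots,r$. Then $p=\omega s$, where $\omega=x(x-1)\cdots(x-r)$ and $\deg s<\nu$. Hence
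$$0=\langle p,s\rangle=\sum_{x>r}\omega(x)s(x)W(x)s(x)^*.$$
So $s=0$ and all $v_i=0$. The case $r=0$ shows that every $P_n(0)$ is invertible.

**(a)** Let $D$ be an eigenoperator as in the statement. Theorem 3(i) gives $F_{-1}(0)=0$. Define $\rho,\Upsilon,Y_x,Z_x$ by (3), and define $Q_x$ by the recurrence. The equation $DP_n=\Lambda_nP_n$ says that $P_n(0)^{-1}P_n(x)\Upsilon(x)^{-1}$ satisfies the same recurrence in $x$ as $Q_x(\rho(n))$, including at $x=0$. Both equal $I$ at $x=0$, so (2) holds.

Conversely, given a dual family, solve (3) for $\Lambda_n$ and for sequences $F_j(x)$ on $\mathbb N_0$, setting $F_{-1}(0)=0$. Then every $F_1(x)$ is invertible, and the recurrence and (2) give
$$\sum_{j=-1}^1P_n(x+j)F_j(x)=\Lambda_nP_n(x)\qquad(x\in\mathbb N_0).$$
So this operator sends polynomials to restrictions of polynomials. By (5), applied pointwise on $\mathbb N_0$, the $F_j$ are restrictions of polynomials. The displayed identity then holds for all $x$. The two constructions are mutually inverse.

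**(b)** Density is Theorem 2. Parseval's identity for functions supported at single points gives
$$\sum_n\hat P_n(x)^*\hat P_n(y)=\delta_{xy}W(x)^{-1},$$
with absolute convergence. Substituting (2) gives the orthogonality relation.

The infinite matrix $(\hat P_n(x)W(x)^{1/2})_{n,x}$ has orthonormal rows and orthonormal columns, so it is unitary. The map $g\mapsto(\hat P_n(0)g(n))_n$ is an isometry from $\ell^2(U)=\{g:\sum g(n)^*U(n)g(n)<\infty\}$ onto $\ell^2(\mathbb N_0;\mathbb C^N)$. By (2), it takes the span of the columns of the $Q_x(\rho(\cdot))$ onto the span of the columns of this unitary matrix. This proves completeness.

**(c)** By (2), the invertible matrix (13) is the product of the square matrices
$$\operatorname{diag}\big(P_{\nu+i}(0)\big)_i\cdot\big(\rho(\nu+i)^k\big)_{i,k}\cdot\big(A_{j,k}\Upsilon(j)\big)_{k,j}.$$
So the middle factor is invertible.

**(d)** This follows from (a), Theorem 3(ii), and Lemma 5 applied with $m=1$.

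**(e)** Suppose a dual family exists. In the reduction of Section 2, choose $\zeta$ outside a countable set. This gives a symmetric eigenoperator whose top coefficient is invertible at every point of $\mathbb N_0$. The degree bounds follow from (5), and the equations follow from (4).

Conversely, as in [ADR], the equations make $D$ symmetric. The degree bounds and Taylor's formula show that $D$ does not raise degrees. So $D$ preserves each $\mathcal L_n$, and (a) applies. ∎

**Relation to [EMR].** By (a) and (c), the normalized dual families of [EMR] are exactly ours with rational $\rho$. For these, (c) and Theorem 3(i) show that [EMR, Theorem 3.22] holds for the full Fourier algebra, with no additional Vandermonde assumption.

## 7. Sharpness

Let $w_a(x)=e^{-a}a^x/x!$ with $a>0$. The monic Charlier polynomials $C_n^a$ have square norm $n!a^n$ and satisfy $C^a_n(0)=(-a)^n$. They also satisfy $L_aC_n^a=nC_n^a$, where
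$$L_af(x)=-af(x+1)+(x+a)f(x)-xf(x-1).$$

**Theorem 1 covers weights with no dual in the sense of [EMR].** Let $a\ne b$ and
$$W=T\operatorname{diag}(w_a,w_b)\,T^*,\qquad T(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
I recall weights of this shape from [BP]. Transport $(L_a+1)\oplus L_b$ through the isometry $p\mapsto pT$. This gives a difference operator $D$ whose coefficient $F_1=-T(x+1)\operatorname{diag}(a,b)T(x)^{-1}$ is invertible.

The rows
$$(C_n^a,\ C_{n+1}^b)\,T^{-1},\qquad(-nb^na^{1-n}C_{n-1}^a,\ C_n^b)\,T^{-1}\qquad(n\ge0)$$
are mutually orthogonal. For each $n$ they have degree $n$ and independent leading coefficients, so they span $\mathcal L_n$. They are eigenvectors of $D$ with eigenvalues $n+1$ and $n$. Theorem 1 therefore gives a complete orthogonal dual family.

Evaluating the first row at $0$ shows that the left kernel of $\rho(n)-(n+1)I$ is spanned by $(1,-b(b/a)^n)$. So $\rho$ is not rational. Every dual family of $W$ satisfies
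$$P_n(0)^{-1}P_n(1)=(\rho(n)-Y_0)\Upsilon(1),$$
so rationality of $\rho$ does not depend on the choice of dual family. Hence no dual family of this weight satisfies (H3).

**Nondegeneracy cannot be weakened to $\operatorname{rank}F_m\ge N-1$.** Write $\exp(-(1-z)^{-1/2})=\sum g(x)z^x$. This function is smooth on the closed unit disc and flat at $1$. So $g$ decays rapidly and $\sum g(x)x^k=0$ for all $k$. For $w=|g|+2^{-x}$, the nonzero bounded function $g/w$ is orthogonal in $L^2(w)$ to all polynomials.

The weight $\operatorname{diag}(w_a,\dots,w_a,w)$ has the eigenoperator $L_a\oplus\dots\oplus L_a\oplus0$, whose top coefficient has rank $N-1$. The polynomials are not dense for this weight.

**Exponential decay is optimal.** The Meixner weight $W(x)=q^xI$ has a dual family, and $U(n)=(1-q)q^nI$, for every $0<q<1$.

## References

- [ADR] R. Álvarez-Nodarse, A. J. Durán, A. M. de los Ríos, *Orthogonal matrix polynomials satisfying second order difference equations*, J. Approx. Theory 169 (2013).
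- [BD] C. Berg, A. J. Durán, *The index of determinacy for measures and the $\ell^2$-norm of orthonormal polynomials*, Trans. Amer. Math. Soc. 347 (1995).
- [BL] Z. Benzaid, D. A. Lutz, *Asymptotic representation of solutions of perturbed systems of linear difference equations*, Stud. Appl. Math. 77 (1987).
- [BP] I. Bono Parisi, *Matrix-valued bispectral discrete orthogonal polynomials*, preprint (2025).
- [CY] W. R. Casper, M. Yakimov, *The matrix Bochner problem*, Amer. J. Math. 144 (2022).
- [DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986).
- [EMR] B. Eijsvoogel, L. Morey, P. Román, *Duality and difference operators for matrix valued discrete polynomials on the nonnegative integers*, arXiv (2021).
- [GT] F. A. Grünbaum, J. Tirao, *The algebra of differential operators associated to a weight matrix*, Integral Equations Operator Theory 58 (2007).
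- [KLS] R. Koekoek, P. Lesky, R. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.
- [L] D. Leonard, *Orthogonal polynomials, duality and association schemes*, SIAM J. Math. Anal. 13 (1982).
- [PS] M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.
- [S] K. Schmüdgen, *Unbounded Self-adjoint Operators on Hilbert Space*, Springer, 2012.
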